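\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\APT}{\mathsf{APT}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\COST}{\mathrm{COST}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spectral Clustering with Clusters of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Upsilon=\lambda_{k+1}/\rho(k)$ be the ratio between the $(k+1)$-st Laplacian eigenvalue of a graph and its $k$-way expansion. Macgregor and Sun proved that spectral clustering misclassifies an $O(1/\Upsilon)$ fraction of the volume once $\Upsilon$ exceeds a constant, provided that the clusters have almost equal volumes, and they asked whether this proviso is needed. Our first result answers the question. With optimal $k$-means, the proviso can be dropped when $\Upsilon$ is a large multiple of $\log k/\log\log k$, and it cannot be dropped when $\Upsilon$ is a small multiple. We find the corresponding threshold for every approximation ratio of $k$-means. Our second result is a different, polynomial-time rounding of the same embedding. It needs only a constant $\Upsilon$, allows arbitrary volumes, and recovers \emph{every} cluster up to an $O(1/\Upsilon)$ fraction of its own volume. This error is optimal, and improves Sinop's bound of $O(1/\sqrt{\Upsilon})$.
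\end{abstract}

\section{Introduction}

Spectral clustering maps the vertices of a graph to $\R^k$ with the bottom $k$ eigenvectors of its Laplacian, and groups the resulting points by $k$-means~\cite{NJW01}. Its worst-case performance is usually measured through the gap $\Upsilon=\lambda_{k+1}/\rho(k)$, which is large when the graph has $k$ clusters of low conductance and no more. Macgregor and Sun~\cite{MS22} showed that a constant gap suffices if all the clusters have the same volume up to a constant factor, in which case an $O(1/\Upsilon)$ fraction of the total volume is misclassified. They asked whether the balance condition can be removed, or whether there is a hard instance; see also~\cite[Open Question~1]{Mac23}.

This work has two results. The first one settles that question. Suppose that the $k$-means step returns an $\APT$-approximate solution in which every vertex is assigned to a nearest centre. We prove that, up to a constant factor, the gap needed for clusters of arbitrary sizes is
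\[
\frac{\log k}{\log\log k}+(\APT-1)\,k .
\]
Above this threshold the $O(1/\Upsilon)$ bound holds (Theorem~\ref{thm:upper}), and below it a constant fraction of the volume can be misclassified (Theorem~\ref{thm:lower}). In particular, no constant gap is enough, even if $k$-means is solved exactly.

The second result shows that the obstacle is $k$-means, and not the embedding. We give a polynomial-time rounding which, for any gap above an absolute constant and any cluster sizes, recovers each cluster with relative error $O(1/\Upsilon)$ (Theorem~\ref{thm:alg}). Compared with~\cite{MS22}, the balance condition disappears and the bound on the total error becomes a bound for each cluster. No algorithm can achieve $o(1/\Upsilon)$. We also obtain a constant-factor approximation for rounding a subspace in spectral norm, and a $(1+O(1/\Upsilon))$-approximation for finding $k$ disjoint sets of least maximum conductance.

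\paragraph{Related work.}
For unbalanced clusters, $k$-means spectral clustering was analysed under $\Upsilon=\Omega(k^3)$ by Peng, Sun and Zanetti~\cite{PSZ17} (see also~\cite{KM16}), and under $\Upsilon=\Omega(k)$ by Mizutani~\cite{Miz21}. Tyler and Zanetti~\cite{TZ25} refine the structure theorem of~\cite{MS22}, but their misclassification bound needs the total embedding error to be small. The recent bound of Li et al.~\cite{Li26} carries a factor of $k$ times the largest volume.

The work closest to our second result is by Sinop~\cite{Sin16}. For unit vertex weights, a constant gap and arbitrary sizes, he recovers each cluster with relative error $O(1/\sqrt\Upsilon)$. Our algorithm follows his outline, as explained in Section~\ref{sec:beyond}. The earlier method of Awasthi and Sheffet~\cite{AS12} gives error $O(k/\Upsilon)$. For clusters of comparable sizes that induce expanders, Gluch et al.~\cite{GKLMS21} obtain, in sublinear time, an error that is linear in the outer conductance but has an extra factor of $\log k$. Sun, Zhang and Zhou~\cite{SZZ26} use minimum cuts to improve a \emph{given} $\alpha$-approximation of the $k$-way expansion, under a gap that grows with $\alpha$.

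\section{Preliminaries}

Let $G=(V,E,w)$ be an undirected weighted graph on $n$ vertices, with self-loops allowed and degrees $d(u)=\sum_v w_{uv}>0$. We write $\vol(S)=\sum_{u\in S}d(u)$ and $\Phi(S)=w(S,V\setminus S)/\vol(S)$. The parts of a $k$-way partition are nonempty, and $\rho(k)$ is the minimum of $\max_j\Phi(S_j)$ over all such partitions. Unless stated otherwise, $\{S_j\}_{j=1}^k$ is any partition that attains $\rho(k)$, and $s_j=\vol(S_j)$. For another $k$-way partition $\{A_j\}$, let
\[
\err(A,S)\triangleq\min_{\pi}\sum_{j=1}^k\vol(A_{\pi(j)}\triangle S_j),
\]
where $\pi$ ranges over the permutations of $[k]$.

Functions on $V$ carry the inner product $\ip fg=\sum_u d(u)f(u)g(u)$ and the norms $\|f\|_p=(\sum_u d(u)|f(u)|^p)^{1/p}$. We use the same symbols for operator norms, and omit the subscript when $p=2$. For Euclidean vectors we write $x\cdot y$ and $|x|$. The indicator function of $S$ is $\chi_S$.

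The operator $(Lf)(u)=f(u)-\sum_v w_{uv}f(v)/d(u)$ is self-adjoint, and $\ip f{Lf}=\sum_{\{u,v\}}w_{uv}(f(u)-f(v))^2$. With $D$ the diagonal degree matrix, $\N=D^{1/2}LD^{-1/2}$ is the normalised Laplacian. Let $\lambda_1\le\dots\le\lambda_n\le2$ be the eigenvalues of $L$, with orthonormal eigenfunctions $\varphi_1,\dots,\varphi_n$. We assume that $k<n$ and $\rho(k)>0$, and set
\[
\Upsilon\triangleq\lambda_{k+1}/\rho(k),\qquad F(u)\triangleq(\varphi_1(u),\dots,\varphi_k(u)).
\]
Let $P$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_k$. For disjoint nonempty sets $\{A_j\}$, let $\Pi_A$ be the orthogonal projection onto the span of their indicators, and let $\Pi=\Pi_S$. Thus $\Pi f$ equals the weighted average of $f$ on each $S_j$.

As in~\cite{PSZ17,MS22}, spectral clustering applies degree-weighted $k$-means to the points $F(u)$. Let $c_A$ be the weighted mean of $F$ over a set $A$. The map $c\mapsto F(\cdot)\cdot c$ is an isometry from $\R^k$ onto the range of $P$, so
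\begin{equation}\label{eq:q}
P\chi_A(u)=\vol(A)\,F(u)\cdot c_A,\qquad q(A)\triangleq\frac{\|P\chi_A\|^2}{\vol(A)}=\vol(A)|c_A|^2\le1 .
\end{equation}
The $k$-means cost of a partition is therefore
\begin{equation}\label{eq:cost}
\COST(A)\triangleq\sum_i\sum_{u\in A_i}d(u)|F(u)-c_{A_i}|^2=k-\sum_iq(A_i)=k-\mathrm{tr}(P\Pi_A).
\end{equation}
Let $\OPT$ be the least cost of a $k$-way partition. A partition is \emph{$\APT$-approximate} if its cost is at most $\APT\cdot\OPT$. It is \emph{stable} if no vertex is strictly closer to the mean of another part than to the mean of its own. Moving such a vertex lowers the cost, so optimal partitions are stable, and any partition can be made stable without raising its cost.

We use three standard facts~\cite{SS90,BL76}.
\begin{itemize}
\item Orthogonal projections $P_1,P_2$ of equal rank satisfy $\|P_1-P_2\|=\|(I-P_1)P_2\|$.
\item (Weyl, Davis--Kahan.) A symmetric perturbation of norm $\xi$ moves each eigenvalue of a symmetric matrix by at most $\xi$. If the bottom $r$ eigenvalues are separated from the others by $\gamma\ge4\xi$, it moves the corresponding spectral projection by $O(\xi/\gamma)$.
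\item (Riesz--Thorin.) If $\vartheta\in[0,1]$ and $1/p=1-\vartheta/2$, then $\|T\|_p\le\|T\|_1^{1-\vartheta}\|T\|_2^{\vartheta}$.
\end{itemize}

\section{Structure of the Bottom Eigenspace}

We start with the operator-norm form of the structure theorem, which is known~\cite{Sin16}.

\begin{lemma}\label{lem:struct}
If $S_1,\dots,S_k$ are disjoint nonempty sets of conductance at most $\rho$, then $\lambda_k\le2\rho$ and $\|P-\Pi\|^2\le2\rho/\lambda_{k+1}$.
\end{lemma}
\begin{proof}
For $g=\sum_j\alpha_j\chi_{S_j}$ we have
\[
\lambda_{k+1}\|(I-P)g\|^2\le\ip g{Lg}\le2\sum_j\alpha_j^2\,w(S_j,V\setminus S_j)\le2\rho\|g\|^2 .
\]
This bounds $\|(I-P)\Pi\|$, and it bounds $\lambda_k$ by the Courant--Fischer theorem.
\end{proof}

We write $\delta$ for an upper bound on $\|P-\Pi\|^2$, and take $\delta=2/\Upsilon$ until Section~\ref{sec:beyond}. For every $f$ and $\xi>0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
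\vol\{u:|Pf(u)-\Pi f(u)|\ge\xi\}\le\delta\|f\|^2/\xi^2 .
\end{equation}
This does not say where the exceptional vertices lie. The exceptional sets of many different functions could together cover a whole cluster. The next theorem will let us limit this effect.

\begin{theorem}[The Structure Theorem in $L^p$]\label{thm:lp}
Let $\Upsilon\ge1000$ and $1/p=1-300/\Upsilon$. If $f$ is supported on $S_j$, $\Pi f=0$ and $|f|\le1$, then
\[
\|Pf\|_p\le6\big(2s_j/\sqrt\Upsilon\big)^{1/p}.
\]
\end{theorem}

The proof compares $P$ with the heat operator $H_t=e^{-tL}$. This operator is stochastic and self-adjoint, so it is a contraction in every $L^p$, as is $\Pi$. Since $\|L\chi_{S_j}\|_1=2w(S_j,V\setminus S_j)$ and $I-H_t=\int_0^tH_\tau L\,\mathrm d\tau$, we have
\begin{equation}\label{eq:leak}
\|(I-H_t)\chi_{S_j}\|_1\le2t\rho(k)s_j .
\end{equation}

\begin{lemma}\label{lem:heat}
Let $\Upsilon$ and $p$ be as in Theorem~\ref{thm:lp}, and let $H=H_\tau$ with $\tau=1/(100\rho(k))$. Then $\|Pf\|_p\le6\|Hf\|_p$ for every $f$.
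\end{lemma}
\begin{proof}
By Lemma~\ref{lem:struct}, the eigenvalues of $H$ lie in $[49/50,1]$ on the range of $P$. On its complement they lie in $[0,\kappa]$, where $\kappa=e^{-\Upsilon/100}$. Hence $Z=H-H^2$ has $\|Z\|_2\le1/50$. We first show that $Z$ is also small in $L^p$.

By \eqref{eq:leak}, $\|(I-H)\Pi\|_1\le1/50$. So the self-adjoint operator $\Pi(I-H)\Pi$ has norm at most $1/50$ in $L^1$, and hence in $L^2$. Therefore $\Pi H\Pi$ is invertible on the range of $\Pi$, and $Q=(\Pi H\Pi)^{-1}\Pi H$ satisfies
\[
\|Q\|_1,\ \|Q\|_2\le50/49,\qquad Q=\Pi Q,\qquad\Pi H(I-Q)=0 .
\]
The operator $ZQ=H(I-H)\Pi Q$ has norm at most $1/49$ in $L^1$ and in $L^2$, and thus in $L^p$.

Now let $R=H(I-Q)$, so that $\|R\|_1\le3$. Any $z=Rf$ has $\Pi z=0$, which gives $\|Pz\|^2\le\delta\|z\|^2$ and
\[
\|z\|\le(1-\delta)^{-1/2}\|(I-P)H(I-Q)f\|\le3\kappa\|f\| .
\]
Riesz--Thorin with $\vartheta=600/\Upsilon$ yields $\|R\|_p\le3\kappa^\vartheta=3e^{-6}$. As $Z=ZQ+(I-H)R$, we obtain $\|Z\|_p\le1/49+6e^{-6}\le1/25$.

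Finally, let $\Sigma=\sum_{i\ge0}\binom{2i}iZ^i=(I-4Z)^{-1/2}$. Since $I-4Z=(2H-I)^2$, we have $(2H-I)\Sigma=2P-I$. Hence
\[
P=\Sigma H-\tfrac12(\Sigma-I)=\Big(\Sigma-\tfrac12(I-H)\sum_{i\ge1}\tbinom{2i}iZ^{i-1}\Big)H .
\]
By $\binom{2i}i\le4^i$, the operator in brackets has $L^p$ norm at most $5\sum_{i\ge0}(4/25)^i\le6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $t=\log\Upsilon/\lambda_{k+1}$, which is at most $\tau$. Since $\Pi f=0$,
\[
\|H_tf\|\le\|Pf\|+e^{-t\lambda_{k+1}}\|f\|\le(\sqrt\delta+1/\Upsilon)\sqrt{s_j}.
\]
By Cauchy--Schwarz, the $L^1$ norm of $H_tf$ on $S_j$ is at most $(\sqrt\delta+1/\Upsilon)s_j$. Outside $S_j$ we use $|H_tf|\le H_t\chi_{S_j}$ and \eqref{eq:leak}, which bound the $L^1$ norm there by $2s_j\log\Upsilon/\Upsilon$. Thus $\|Hf\|_1\le\|H_tf\|_1\le2s_j/\sqrt\Upsilon$. As $|Hf|\le1$, we have $\|Hf\|_p^p\le\|Hf\|_1$, and Lemma~\ref{lem:heat} completes the proof.
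\end{proof}

\section{Tight Analysis of Spectral Clustering}

For $k\ge3$ and $\APT\ge1$, define
\[
\Upsilon_{\mathrm{crit}}\triangleq\frac{\log k}{\log\log k}+(\APT-1)\,k .
\]

\begin{theorem}\label{thm:upper}
There is an absolute constant $K$ such that, if $\Upsilon\ge K\,\Upsilon_{\mathrm{crit}}$, then every stable $\APT$-approximate partition $\{A_i\}$ satisfies
\[
\err(A,S)=O\big(\vol(V)/\Upsilon\big).
\]
The implied constant is absolute, and the volumes of the clusters are arbitrary.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$, the following statements hold.
\begin{enumerate}
\item There is a connected graph with $\Upsilon\ge\log k/(120\log\log k)$ on which every optimal $k$-means partition has $\err(A,S)\ge\vol(V)/2$.
\item For every $\APT\ge1$, there is a graph with $\Upsilon\ge\Upsilon_{\mathrm{crit}}/1000$ on which some stable $\APT$-approximate partition has $\err(A,S)\ge\vol(V)/2$.
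\end{enumerate}
Both statements hold for every partition $\{S_j\}$ that attains $\rho(k)$.
\end{theorem}

The two theorems concern the same phenomenon. A small cluster can be absorbed by many other clusters, each of which takes a tiny piece of it. This frees a centre, which $k$-means then spends on splitting a large cluster. We show that such absorption becomes possible when $k=\Upsilon^{\Theta(\Upsilon)}$, and not before.

\subsection{Properties of the Embedding}

In this subsection and the next, we assume the hypotheses of Theorem~\ref{thm:upper} with $K$ large. Then $\eta\triangleq\Upsilon^{-1/8}$ is smaller than any constant we need, and $\delta=2\eta^8$. Writing $x=\log k$, we have $\Upsilon\ge Kx/\log x\ge\sqrt x$. Hence $\Upsilon\log\Upsilon\ge Kx/2$, and
\begin{equation}\label{eq:ksmall}
k^{600/\Upsilon}\le\Upsilon^{1200/K}\le\Upsilon^{1/12}.
\end{equation}
For a $k$-way partition $\{A_l\}$, let
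\[
a_l=\vol(A_l),\qquad\theta_{jl}=\frac{\vol(S_j\cap A_l)}{s_j},\qquad\omega_{jl}=\frac{\vol(S_j\cap A_l)}{a_l}.
\]
Notice that $\sum_l\theta_{jl}=\sum_j\omega_{jl}=1$, and that $\Pi\chi_{A_l}=\theta_{jl}$ on $S_j$.

\begin{lemma}\label{lem:steal}
Fix $j$, and let $X_l$ be the set of $u\in S_j\cap A_l$ with $P\chi_{A_l}(u)>\theta_{jl}+\eta\max\{1,a_l/s_j\}$. Then $Y_j=\bigcup_lX_l$ has volume at most $49\eta s_j$.
\end{lemma}
\begin{proof}
Let $x_l=\vol(X_l)$ and $\gamma_l=\max\{1,a_l/s_j\}$. If $a_l>ks_j$, then \eqref{eq:markov} gives $x_l\le\delta s_j^2/(\eta^2a_l)\le\eta s_j/k$. So these indices contribute at most $\eta s_j$ in total.

Let $\Lambda$ be the set of the other indices. For $l\in\Lambda$, write $\chi_{X_l}=f_l+(x_l/s_j)\chi_{S_j}$, so that $\Pi f_l=0$. We have $\ip{\chi_{S_j}}{(P-\Pi)\chi_{A_l}}\le\sqrt{\delta s_ja_l}\le\sqrt\delta\,\gamma_ls_j$, and therefore
\[
\eta\gamma_lx_l\le\ip{\chi_{X_l}}{(P-\Pi)\chi_{A_l}}\le\ip{Pf_l}{\chi_{A_l}}+\sqrt\delta\,\gamma_lx_l .
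\]
Take independent uniform signs $\epsilon_l$, and set $f=\frac12\sum_{l\in\Lambda}\epsilon_lf_l$ and $g=\sum_{l\in\Lambda}\epsilon_l\chi_{A_l}/\gamma_l$. As $\sqrt\delta\le\eta/2$,
\[
\frac\eta2\sum_{l\in\Lambda}x_l\le\sum_{l\in\Lambda}\ip{Pf_l}{\chi_{A_l}/\gamma_l}=2\,\mathbb E\ip{Pf}g .
\]
The function $f$ satisfies the hypotheses of Theorem~\ref{thm:lp}. Moreover, $|g|\le1$ and the support of $g$ has volume at most $k^2s_j$. By H\"older's inequality, $1/p\ge2/3$ and \eqref{eq:ksmall},
\[
\ip{Pf}g\le6\big(2s_j/\sqrt\Upsilon\big)^{1/p}(k^2s_j)^{300/\Upsilon}\le12\,\Upsilon^{-1/3}k^{600/\Upsilon}s_j\le12\eta^2s_j .
\]
Hence $\sum_{l\in\Lambda}x_l\le48\eta s_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We use an exchange argument, as is common for local search~\cite{Kan04}, but we compare costs additively. For $c\in\R^k$ and a finite set of centres $\mathcal C$, define
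\[
g_c(u)=|F(u)|^2-|F(u)-c|^2=2F(u)\cdot c-|c|^2,\qquad\val(\mathcal C)=\sum_ud(u)\max_{c\in\mathcal C}g_c(u).
\]
We have $g_0=0$, and $g_c(u)\le(F(u)\cdot c)^2/|c|^2$ for $c\ne0$. Thus every $c$ satisfies
\begin{equation}\label{eq:one}
\sum_ud(u)\max\{g_c(u),0\}\le1 .
\end{equation}
By \eqref{eq:q}, the mean of any nonempty set $A$ satisfies
\begin{equation}\label{eq:gain}
g_{c_A}=\frac{2P\chi_A-q(A)}{\vol(A)},\qquad\sum_{u\in A}d(u)g_{c_A}(u)=q(A).
\end{equation}

Let $\{A_l\}$ be stable and $\APT$-approximate, and write $c_l=c_{A_l}$ and $q_l=q(A_l)$. Since $\OPT\le\COST(S)\le k\delta$, we have $\COST(A)\le\OPT+1/100$. Consequently,
\begin{equation}\label{eq:nearopt}
\val(\mathcal C)\le\sum_lq_l+\frac1{100}\qquad\text{whenever }|\mathcal C|\le k .
\end{equation}
Comparing $\ip{\chi_{A_l}}{P\chi_{A_l}}$ with $\ip{\chi_{A_l}}{\Pi\chi_{A_l}}$ also gives
\begin{equation}\label{eq:ql}
\Big|q_l-\sum_j\theta_{jl}\omega_{jl}\Big|\le\sqrt\delta .
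\end{equation}

We say that $S_j$ and $A_l$ are \emph{matched} if $\theta_{jl}\omega_{jl}>0.45(\theta_{jl}+\omega_{jl})$. This forces $\theta_{jl},\omega_{jl}>9/11$, so every set is matched at most once. Relabel the parts so that the matched pairs are $(S_j,A_j)$ for $j\in M$, and let $U=[k]\setminus M$ and $m=|U|$. For $j\in M$ and $l\ne j$ we then have
\begin{equation}\label{eq:matched}
\theta_{jl},\ \omega_{lj}<\tfrac2{11},\qquad\tfrac9{11}s_j\le a_j\le\tfrac{11}9s_j,\qquad q_j\ge0.66 .
\end{equation}
We compare our partition with the $k$ centres $\mathcal C=\{c_j:j\in M\}\cup\{c_{S_j}:j\in U\}$, at first allowing the origin as an additional centre.

\begin{lemma}\label{lem:exchange}
It holds that $\val(\mathcal C\cup\{0\})\ge\sum_lq_l+m/20$.
\end{lemma}
\begin{proof}
For $j\in U$, let $T_j$ consist of the vertices $u\in S_j\setminus Y_j$ with $P\chi_{S_j}(u)\ge1-\eta$. By Lemma~\ref{lem:steal} and \eqref{eq:markov}, $\vol(T_j)\ge(1-50\eta)s_j$. Assign $T_j$ to $c_{S_j}$. For $l\in M$, assign the remaining vertices of $A_l$ to $c_l$. Assign all other vertices to the origin.

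By \eqref{eq:gain}, each $T_j$ contributes at least $(1-50\eta)(1-2\eta)\ge1-52\eta$ to the value. Relative to $\sum_lq_l$, there are two losses.

First, for $l\in M$ and $j\in U$, the part $A_l$ loses $T_j\cap A_l$. These vertices avoid $Y_j$ and $q_l\ge2\eta$, so \eqref{eq:gain} gives $g_{c_l}\le2\theta_{jl}/a_l+2\eta/s_j$ on them. By \eqref{eq:matched}, the loss is at most
\[
\theta_{jl}s_j\Big(\frac{2\theta_{jl}}{a_l}+\frac{2\eta}{s_j}\Big)=(2\omega_{jl}+2\eta)\theta_{jl}\le0.45\,\theta_{jl}.
\]

Secondly, we lose $q_l$ for $l\in U$. Here $\theta_{jl}\omega_{jl}\le0.45(\theta_{jl}+\omega_{jl})$ for $j\in U$, and $\theta_{jl}\omega_{jl}\le0.45\,\omega_{jl}$ for $j\in M$. So \eqref{eq:ql} gives $q_l\le\sqrt\delta+0.45+0.45\sum_{j\in U}\theta_{jl}$.

The two losses add up to at most
\[
(\sqrt\delta+0.45)m+0.45\sum_{j\in U}\sum_{l=1}^k\theta_{jl}=(0.9+\sqrt\delta)m .
\]
The net gain is at least $(0.1-52\eta-\sqrt\delta)m\ge m/20$.
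\end{proof}

Let $s_{\max}=\max_js_j$. Let $N$ consist of the vertices $u\in S_j$ with $P\chi_{A_j}(u)\le0.6$ for $j\in M$, and those with $P\chi_{S_j}(u)\le0.6$ for $j\in U$. By \eqref{eq:markov} and \eqref{eq:matched}, $\vol(N)=O(\delta)\vol(V)$. By \eqref{eq:gain}, the centre $c\in\mathcal C$ with index $j$ satisfies
\begin{equation}\label{eq:happy}
g_c(u)\ge\frac1{10s_{\max}}\qquad\text{for all }u\in S_j\setminus N .
\end{equation}

\begin{lemma}\label{lem:few}
It holds that $m\,s_{\max}=O(\delta)\vol(V)$.
\end{lemma}
\begin{proof}
We remove a centre from $\mathcal C\cup\{0\}$ in two different ways, and apply \eqref{eq:nearopt} and Lemma~\ref{lem:exchange}.

Removing a centre of $\mathcal C$ lowers the value by at most $1$, by \eqref{eq:one}. Hence $m/20\le1.01$, that is, $m\le20$.

Now remove the origin instead. By \eqref{eq:happy}, it is used only by vertices of $N$. Reassign these to the centre $c\in\mathcal C$ of the largest cluster, which has $|c|^2\le2/s_{\max}$. By Cauchy--Schwarz, the value drops by at most $2|c|\sqrt{\vol(N)}+|c|^2\vol(N)$. If $s_{\max}\ge K'\delta\,\vol(V)$ for a large absolute constant $K'$, this is at most $1/100$. Then $m/20\le2/100$, so $m=0$. Otherwise, $m\,s_{\max}\le20K'\delta\,\vol(V)$.
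\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to bound the volume of the vertices $u\in S_j\cap A_l$ with $j\ne l$. Those with $j\in U$ or $u\in N$ have volume at most $m\,s_{\max}+\vol(N)$. For each of the others, stability and \eqref{eq:happy} give
\[
g_{c_l}(u)\ge g_{c_j}(u)\ge\frac1{10s_{\max}} .
\]
If $l\in U$, then by \eqref{eq:one} such vertices of $A_l$ have volume at most $10s_{\max}$. If $l\in M$, then \eqref{eq:gain} gives $P\chi_{A_l}(u)>q_l/2\ge0.33$, whereas $\Pi\chi_{A_l}(u)=\theta_{jl}<2/11$. By \eqref{eq:markov}, such vertices of $A_l$ have volume $O(\delta)a_l$. Summing over $l$ and applying Lemma~\ref{lem:few} gives a total of $O(\delta)\vol(V)$.
\end{proof}

\subsection{Hard Instances}

We build the instances from three pieces, all depending on a small parameter $\alpha>0$. Whenever we prescribe a degree, the missing weight is supplied by a self-loop.

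\paragraph{The ring.}
The ring of length $r\ge2$ is the cycle $y_1,z_1,y_2,z_2,\dots,y_r,z_r$, with edge weights $\alpha$ and degrees $d(y_i)=1$ and $d(z_i)=2\alpha$. Every function that vanishes on all the $y_i$ has Rayleigh quotient $1$, so $\lambda_{r+1}\ge1$. The ring shows that the error rate $1/\Upsilon$ is optimal.

\begin{lemma}\label{lem:ring}
The ring of length $k$ has $\Upsilon\ge1/(2\alpha)$. For every $k$-way partition $\{A_i\}$ of it, there is a partition $\{S_j\}$ attaining $\rho(k)$ with $\err(A,S)\ge\vol(V)/\Upsilon$.
\end{lemma}
\begin{proof}
A part without any $y_i$ has conductance $1$. If every part contains one $y_i$, then each $z_i$ meets a cut edge, so some part has conductance at least $2k\alpha/\vol(V)=2\alpha/(1+2\alpha)$. Both $\{\{y_i,z_i\}\}_i$ and $\{\{y_i,z_{i-1}\}\}_i$ attain this value, which is thus $\rho(k)$. Their distance in the metric $\err$ is $4k\alpha=2\rho(k)\vol(V)\ge2\vol(V)/\Upsilon$. The triangle inequality finishes the proof.
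\end{proof}

\paragraph{The core.}
The core is a path $o_1,o_2,o_3$ with edge weights $W$ and $\alpha W$ and all degrees $2W$, where $W$ will be huge. Its two clusters are $\{o_1,o_2\}$ and $\{o_3\}$. On its own, its eigenvalues are $0$, $\nu'/2$ and $\nu/2$, where
\[
\nu=1+\alpha+\sqrt{1-\alpha+\alpha^2}\in[2,3],\qquad\nu'=3\alpha/\nu .
\]
The top eigenvector is $\big(\frac1{1-\nu},1,\frac\alpha{\alpha-\nu}\big)$. After scaling to unit Euclidean length, each of its squared entries is at least $\alpha^2/27$.

Let $q_{\mathrm{core}}$ be the function $q$ defined by the two bottom eigenvectors. A partition of the core into two parts has a singleton, so
\begin{equation}\label{eq:core}
\sum_iq_{\mathrm{core}}(A_i)\ \text{ equals $2$ for three parts, and is at most $2-\alpha^2/27$ for fewer parts.}
\end{equation}

Both of our instances contain the core, and have $\rho(k)\le2\alpha$ and $\vol(V)\le7W$. A set containing exactly one of $o_1,o_2$ has conductance at least $1/7$, so every partition attaining $\rho(k)$ keeps them together. Hence
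\begin{equation}\label{eq:split}
\text{a partition that separates $o_1$ from $o_2$ has }\err(A,S)\ge4W\ge\vol(V)/2 .
\end{equation}

\paragraph{The arms.}
Set
\[
\sigma=\alpha^6,\qquad t=\lceil2\alpha^{-1}\log(2/\alpha)\rceil,\qquad w_i=\sigma16^{1-i},\qquad\beta=\sigma w_t .
\]
An \emph{arm} is a path on $0,1,\dots,t+1$, whose ends $0$ and $t+1$ are its \emph{head} and \emph{tail}. The edge $\{i-1,i\}$ has weight $w_i$ for $1\le i\le t$, and the edge $\{t,t+1\}$ has weight $\alpha\beta$. The degrees are $d(0)=1$, $d(i)=2w_i$ for $1\le i\le t$, and $d(t+1)=\beta$.

Our first instance consists of the core and $m\ge3/\beta$ arms. Each head is joined to $o_1$ with weight $\alpha$. Any two tails, equal or not, are joined with weight $(1-\alpha)\beta/m$. There are $k=m+3$ clusters: the two of the core, each arm without its tail, and the set of all tails. For large $W$, each has conductance at most $2\alpha$. Below, $\alpha$ is sufficiently small, and all implied constants are absolute.

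The principal submatrix of $\N$ on the arms does not depend on $W$. It equals
\[
\N_{\mathrm{arms}}=N_0\otimes J+N_1\otimes(I-J),
\]
where $J$ is the $m\times m$ matrix with all entries $1/m$. The tridiagonal matrices $N_0$ and $N_1$ differ only in their last diagonal entry, which is $\alpha$ and $1$ respectively. Their first diagonal entry is $\alpha+\sigma$. Their block on $1,\dots,t$ has diagonal entries at least $1/2$ and off-diagonal entries $-1/8$, so its eigenvalues are at least $1/4$. The entries linking this block to the head and the tail form a matrix of norm at most $\sqrt\sigma=\alpha^3$.

By Weyl's inequality, $N_1$ has one eigenvalue $\mu\in[\alpha/2,2\alpha]$, and $N_0$ has two eigenvalues of at most $2\alpha$. All their other eigenvalues are at least $1/5$. By Davis--Kahan, the projections for the small eigenvalues are
\[
P_1=e_0e_0^\intercal+O(\alpha^3),\qquad P_0=e_0e_0^\intercal+e_{t+1}e_{t+1}^\intercal+O(\alpha^3)
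\]
in operator norm. So $\N_{\mathrm{arms}}$ has $m+1$ small eigenvalues, with projection
\begin{equation}\label{eq:parms}
P_{\mathrm{arms}}=P_1\otimes I+e_{t+1}e_{t+1}^\intercal\otimes J+\mathcal E,
\end{equation}
where $\mathcal E=(P_0-P_1-e_{t+1}e_{t+1}^\intercal)\otimes J$ has rank at most $4$ and norm $O(\alpha^3)$. Let $q_{\mathrm{arms}}(A)$ be the quadratic form of $P_{\mathrm{arms}}$ at the unit vector $D^{1/2}\chi_A/\sqrt{\vol(A)}$.

Let $D^{1/2}\varphi$ be the unit eigenvector of $N_1$ for $\mu$, which is positive by the Perron--Frobenius theorem. For a subset $B$ of an arm, let $\psi(B)=\ip\varphi{\chi_B}^2/\vol(B)$, with $\psi(\emptyset)=0$, and let $\psi^*=\max_B\psi(B)$. Since $\varphi(0)^2=1-O(\alpha^3)$ and an arm has volume $1+O(\sigma)$, we have $\psi(B)\ge1/2$ if $B$ contains the head, and $\psi(B)=O(\alpha^3)$ otherwise. The next lemma shows that every arm gains from absorbing its own tail.

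\begin{lemma}\label{lem:tail}
If $B$ contains the head but not the tail, then $\psi(B)\le\psi^*-2/m$.
\end{lemma}
\begin{proof}
For $1\le i\le t$, summing the degree-weighted eigenvalue equations at $i,\dots,t$ gives
\[
w_i\big(\varphi(i)-\varphi(i-1)\big)+\alpha\beta\big(\varphi(t)-\varphi(t+1)\big)=2\mu\sum_{j=i}^tw_j\varphi(j).
\]
As $\alpha\beta\le\mu w_t$, we obtain $\varphi(i)-\varphi(i-1)\ge\mu\varphi(i)$, and so $\varphi(i)\ge e^{\alpha/2}\varphi(i-1)$. The equation at the tail is $(1-\mu)\varphi(t+1)=\alpha\varphi(t)$. Hence $\varphi(t+1)\ge\alpha e^{\alpha t/2}\varphi(0)\ge1$.

For every set $B'$ we have $\psi(B')=\max_{y}\sum_{i\in B'}d(i)(2y\varphi(i)-y^2)$, attained at the mean of $\varphi$ over $B'$. The mean $y$ over $B$ lies in $[1/2,1]$. Using this $y$ for $B'=B\cup\{t+1\}$ gives
\[
\psi^*\ge\psi(B)+\beta(2y-y^2)\ge\psi(B)+3\beta/4\ge\psi(B)+2/m.\qedhere
\]
\end{proof}

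As a consequence, the cluster of tails has no use for a centre of its own.

\begin{lemma}\label{lem:arms}
Any family of at most $m+2$ disjoint nonempty sets of arm vertices has $\sum_iq_{\mathrm{arms}}(A_i)\le m\psi^*+O(\alpha^3)$. Some family of $m$ such sets has $\sum_iq_{\mathrm{arms}}(A_i)\ge m\psi^*-O(\alpha^3)$.
\end{lemma}
\begin{proof}
Disjoint sets give orthonormal vectors, so the total contribution of $\mathcal E$ is bounded by its trace norm, which is $O(\alpha^3)$. Let $A^l$ be the part of $A$ in arm $l$, and let $n_A$ be the number of tails in $A$. The other two terms of \eqref{eq:parms} contribute
\[
q'(A)=\sum_l\frac{\vol(A^l)}{\vol(A)}\psi(A^l)\le\max_l\psi(A^l),\qquad q''(A)=\frac{\beta n_A^2}{m\,\vol(A)}\ge0 .
\]
Taking a maximiser of $\psi$ in each arm proves the second claim.

For the first claim, call a tail \emph{stray} if it lies in a set $A_i$ that does not contain the head of its arm. If $A$ has $n_1$ stray tails and $n_2$ other tails, then $\vol(A)\ge\max\{\beta n_1,n_2\}$. From $n_A^2\le2n_1^2+2n_2^2$ we get $q''(A)\le2n_1/m+2\beta n_2/m$. So $\sum_iq''(A_i)$ is at most $2\beta$ plus a charge of $2/m$ for each stray tail.

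Suppose that $h$ of the sets contain a head. For each of them, choose an arm $l(i)$ that maximises $\psi(A_i^l)$. Its head lies in $A_i$, so these $h$ arms are distinct. We have $q'(A_i)\le\psi^*$, and if the tail of arm $l(i)$ is stray, then Lemma~\ref{lem:tail} pays for its charge. There are $m-h$ other tails, and at most $m+2-h$ other sets, each with $q'=O(\alpha^3)$. The total is therefore at most
\[
h\psi^*+\frac{2(m-h)}m+(m+2-h)\,O(\alpha^3)+2\beta\le m\psi^*+O(\alpha^3),
\]
because $\psi^*\ge1/2\ge2/m+O(\alpha^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first statement, take $\alpha=10\log\log k/\log k$ and $m=k-3$. Then $3/\beta=3\alpha^{-12}16^{t-1}\le k^{0.6+o(1)}$, so $m\ge3/\beta$ for large $k$.

Fix $k$ and let $W\to\infty$. The matrix $\N$ converges to the direct sum of the Laplacian of the core and $\N_{\mathrm{arms}}$. This limit has $k$ eigenvalues of at most $2\alpha$, and its other eigenvalues are at least $1/5$. So for large $W$ we have $\lambda_{k+1}\ge1/6$ and $\Upsilon\ge1/(12\alpha)$. The spectral projection converges as well. Hence $q(A)$ tends to $q_{\mathrm{core}}(A\cap\{o_1,o_2,o_3\})$ if $A$ meets the core, and to $q_{\mathrm{arms}}(A)$ otherwise.

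By \eqref{eq:core} and Lemma~\ref{lem:arms}, a partition that keeps $o_1$ and $o_2$ together has
\[
\lim_{W\to\infty}\sum_iq(A_i)\le2-\alpha^2/27+m\psi^*+O(\alpha^3).
\]
On the other hand, take the three core vertices as three parts, take the $m$ sets of Lemma~\ref{lem:arms}, and add any remaining vertices to the part of $o_1$. For this partition the limit is at least $2+m\psi^*-O(\alpha^3)$, which is larger. There are finitely many partitions, so for large $W$ every optimal one separates $o_1$ from $o_2$. Now apply \eqref{eq:split}.

For the second statement, the same instance works if $(\APT-1)k\le\log k/\log\log k$. Otherwise, let $\alpha=240/((\APT-1)k)$, and take the disjoint union of the core and the ring of length $k-2$. It has $\rho(k)\le2\alpha$ and $\lambda_{k+1}\ge1$, so $\Upsilon\ge1/(2\alpha)\ge\Upsilon_{\mathrm{crit}}/1000$.

We first bound $\OPT$ from below. The ring has volume at most $2k$, so any $k$-way partition has at least $k/2-3\ge k/3$ parts that lie inside the ring and have volume at most $4$. Such a part $A$ cuts an edge at some $z_i$, where $|L\chi_A(z_i)|\ge1/2$. Hence
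\[
\alpha/2\le\|L\chi_A\|^2\le\big(\lambda_k^2+4(1-q(A))\big)\vol(A).
\]
As $\lambda_k\le4\alpha$, this gives $1-q(A)\ge\alpha/40$. Thus $\OPT\ge k\alpha/120=2/(\APT-1)$.

Let $\{A_i\}$ be the cheapest $k$-way partition that puts $o_1,o_2,o_3$ in three different parts. One such partition arises from an optimal one by splitting off $\{o_1\}$ and $\{o_2\}$, and then making at most two merges among the other parts. By \eqref{eq:cost}, a split does not raise the cost, and a merge raises it by at most $1$. So $\COST(A)\le\OPT+2\le\APT\cdot\OPT$.

It remains to check stability. No ring vertex prefers another mean, by minimality. The points $F(o_i)$ are $W^{-1/2}$ times three fixed nonzero vectors, which are distinct by \eqref{eq:core} and orthogonal to the embedding of the ring. The mean of the part containing $o_i$ is $F(o_i)+O_{k,\alpha}(1/W)$. So for large $W$ no core vertex prefers another mean either, and \eqref{eq:split} applies.
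\end{proof}

\section{Beyond $k$-Means}\label{sec:beyond}

We now keep the embedding and change the rounding. Edge weights are rational in this section.

\begin{theorem}\label{thm:alg}
There is a polynomial-time algorithm that, given $k$ and a graph with $\Upsilon\ge10^7$, returns a partition $\{A_j\}_{j=1}^k$ such that, after relabelling,
\[
\vol(A_j\triangle S_j)\le\frac{100}\Upsilon\,\vol(S_j)\qquad\text{for every }j\in[k].
\]
\end{theorem}

By Lemma~\ref{lem:ring}, the bound is optimal up to the constant factor, even for the total error and for clusters of equal volume. We have not optimised the constants, and our threshold on $\Upsilon$ is a larger constant than that of~\cite{MS22}. The algorithm sees the graph only through $P$ and the degrees, so we prove a statement about arbitrary subspaces.

\begin{theorem}\label{thm:round}
There is a polynomial-time algorithm that takes vertex weights $d>0$ and an orthogonal projection $P$ of rank $k$, and has the following property. If $S_1,\dots,S_k$ are disjoint nonempty sets with $\|P-\Pi\|^2\le\delta\le3\cdot10^{-7}$, then it returns disjoint sets with
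\[
\vol(A_j\triangle S_j)\le41\delta s_j\quad\text{for all }j,\qquad\text{and}\qquad\|P-\Pi_A\|^2=O(\delta).
\]
If the $S_j$ are promised to cover $V$, then the $A_j$ can be made to cover $V$. The algorithm does not need to know $\delta$.
\end{theorem}

Sinop~\cite{Sin16} obtains $O(\sqrt\delta)$ in both bounds. Since always $\|P-\Pi_A\|\le1$, Theorem~\ref{thm:round} gives a constant-factor approximation for his problem of minimising $\|P-\Pi_A\|^2$.

\subsection{Finding the Clusters One at a Time}

We take from~\cite{Sin16} the plan of finding a cluster of small variance, sharpening it, untangling overlaps, and projecting away what has been found. The key to the linear error is Step~4 below. It produces a function whose average on \emph{every} cluster is within a constant of the right value, so that one thresholding brings the error down to $O(\delta)$.

The algorithm builds sets $B_1,\dots,B_k$, which may overlap. Write $b_i=\vol(B_i)$. Given $B_1,\dots,B_r$ with $0\le r<k$, it proceeds as follows.
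\begin{enumerate}
\item By linear programming, find functions $0\le x_i\le\chi_{B_i}$ with $\sum_{i\le r}x_i\le1$ that maximise $\min_{i\le r}\|x_i\|_1/b_i$.
\item Let $P'$ project onto the functions in the range of $P$ that are orthogonal to $x_1,\dots,x_r$. Let $F'$ be the embedding given by an orthonormal basis of this space.
\item Find a vertex $u$ such that $c=F'(u)$ and $X=\{v:|F'(v)-c|\le|c|/25\}$ satisfy $\vol(X)|c|^2\ge0.97$.
\item By linear programming, maximise $\|x\|_1$ subject to $0\le x\le\chi_X$ and $\ip x{\chi_{B_i}}\le b_i/8$ for all $i\le r$.
\item Set $B_{r+1}=\{v:Px(v)\ge1/2\}$.
\end{enumerate}
We prove by induction that, after relabelling the clusters,
\begin{equation}\label{eq:inv}
\vol(B_i\triangle S_i)\le8\delta s_i\qquad\text{for all }i\le r .
\end{equation}
Let $\eta_0=8\delta/(1-8\delta)$. Then \eqref{eq:inv} implies $\vol(B_i\triangle S_i)\le\eta_0b_i\le8.1\delta s_i$. We assume \eqref{eq:inv} for the rest of this subsection.

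\begin{lemma}\label{lem:disj}
If $x_1,\dots,x_r\ge0$ satisfy $\sum_ix_i\le1$ and $\|x_i-\chi_{S_i}\|_1\le\xi s_i$, then for all real $\alpha_i$,
\[
\Big\|\sum_i\alpha_i(x_i-\chi_{S_i})\Big\|^2\le2\xi\,\Big\|\sum_i\alpha_i\chi_{S_i}\Big\|^2 .
\]
\end{lemma}
\begin{proof}
Pointwise, $\sum_i|x_i-\chi_{S_i}|\le2$. By Cauchy--Schwarz, $(\sum_i\alpha_i(x_i-\chi_{S_i}))^2\le2\sum_i\alpha_i^2|x_i-\chi_{S_i}|$. Now sum over $V$ with weights $d$.
\end{proof}

Let $\Pi'$ project onto the span of $\chi_{S_{r+1}},\dots,\chi_{S_k}$, and let $\kappa=35\delta$, so that $\sqrt\kappa<1/300$.

\begin{lemma}\label{lem:proj}
The projection $P'$ has rank $k-r$, and $\|P'-\Pi'\|^2\le\kappa$.
\end{lemma}
\begin{proof}
The functions $\chi_{B_i\cap S_i}$ are feasible in Step~1, so $\|x_i\|_1\ge(1-\eta_0)b_i$. Hence $\|x_i-\chi_{S_i}\|_1\le17\delta s_i$. Let $f$ be a unit function in the range of $P'$. For any unit function $g=\sum_{i\le r}\alpha_i\chi_{S_i}$, Lemma~\ref{lem:disj} gives
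\[
\ip fg=\Big\langle f,\sum_{i\le r}\alpha_i(\chi_{S_i}-x_i)\Big\rangle\le\sqrt{34\delta}.
\]
So $\|(I-\Pi')f\|^2=\|(I-\Pi)f\|^2+\|(\Pi-\Pi')f\|^2\le35\delta<1$. In particular $\Pi'$ is injective on the range of $P'$, whose dimension is at least $k-r$. The ranks are thus equal, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:exists}
Some vertex passes the test of Step~3.
\end{lemma}
\begin{proof}
For $j>r$, let $p_j$ be the weighted mean of $F'$ over $S_j$. Applying Lemma~\ref{lem:proj} to each coordinate of $F'$ gives
\[
\sum_{j>r}\sum_{v\in S_j}d(v)|F'(v)-p_j|^2\le\kappa(k-r).
\]
Choose $j$ whose inner sum is at most $\kappa$, and $u\in S_j$ with $|F'(u)-p_j|\le\sqrt{\kappa/s_j}$. Since $|p_j|=\|P'\chi_{S_j}\|/s_j\ge(1-\sqrt\kappa)/\sqrt{s_j}$, the point $c=F'(u)$ has $|c|\ge0.993/\sqrt{s_j}$.

By Markov's inequality, vertices of $S_j$ of total volume at least $0.99s_j$ lie within $10\sqrt{\kappa/s_j}$ of $p_j$. They lie within $11\sqrt{\kappa/s_j}\le|c|/25$ of $c$. Hence $\vol(X)|c|^2\ge0.99\cdot0.993^2>0.97$.
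\end{proof}

\begin{lemma}\label{lem:sound}
Let $X$ be any set that passes the test, and let $\theta_i=\vol(X\cap S_i)/s_i$. There is $j>r$ such that $\theta_j\ge7/8$, $\vol(X\setminus S_j)\le2\kappa s_j$, and $\theta_i<1/8$ for every other $i>r$.
\end{lemma}
\begin{proof}
The function $F'(\cdot)\cdot c$ lies in the range of $P'$, has norm $|c|$, and is at least $0.96|c|^2$ on $X$. Therefore
\begin{equation}\label{eq:ball}
\vol(X)\ge\|P'\chi_X\|^2\ge0.96^2|c|^2\vol(X)^2\ge0.89\,\vol(X).
\end{equation}
Also, $\|P'\chi_X\|^2\le\|\Pi'\chi_X\|^2+\sqrt\kappa\,\vol(X)\le(\max_{i>r}\theta_i+\sqrt\kappa)\vol(X)$. So some $j>r$ has $\theta_j\ge7/8$.

Next, consider any $i>r$ with $\theta_i\ge1/8$. Write $h=P'\chi_{S_i}=F'(\cdot)\cdot y$, where $|y|\le\sqrt{s_i}$. Since $\|h-\chi_{S_i}\|^2\le\kappa s_i$ and $8\kappa<10^{-4}$, some vertex of $X\cap S_i$ has $h\ge0.99$. By \eqref{eq:ball}, $s_i\le8\vol(X)\le9/|c|^2$, so $h$ varies over $X$ by at most $2|c||y|/25\le0.24$. Hence $h\ge3/4$ on all of $X$, and $\vol(X\setminus S_i)\le2\kappa s_i$.

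This applies to $i=j$. If it applied to two indices $i\neq i'$ with $s_i\le s_{i'}$, we would have $s_{i'}/8\le\vol(X\setminus S_i)\le2\kappa s_i$, which is impossible.
\end{proof}

The set $X$ may still contain small clusters found earlier, and Step~4 deals with these.

\begin{lemma}\label{lem:boost}
With $j$ as in Lemma~\ref{lem:sound}, it holds that $\vol(B_{r+1}\triangle S_j)\le8\delta s_j$.
\end{lemma}
\begin{proof}
The function $\chi_{X\cap S_j}$ is feasible in Step~4, because $\vol(B_i\cap S_j)\le\eta_0b_i$ for $i\le r$. So $\|x\|_1\ge7s_j/8$, and $\ip x{\chi_{S_j}}\ge(7/8-2\kappa)s_j\ge0.87s_j$. For $i\le r$ we have $\ip x{\chi_{S_i}}\le b_i/8+8\delta s_i\le0.13s_i$. For the other $i>r$ we have $\ip x{\chi_{S_i}}\le s_i/8$.

Thus $|\Pi x-\chi_{S_j}|\le0.13$ everywhere, and every vertex of $B_{r+1}\triangle S_j$ has $|Px-\Pi x|\ge0.37$. Since $\|x\|^2\le\vol(X)\le(1+2\kappa)s_j$, the claim follows from \eqref{eq:markov}.
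\end{proof}

This completes the induction.

\subsection{Proofs of Theorems~\ref{thm:alg} and~\ref{thm:round}}

It remains to make the sets disjoint. We adapt the forest rounding of Lenstra, Shmoys and Tardos~\cite{LST90}.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We give each vertex a label in $[k]$. If the clusters need not cover $V$, we also allow a label $0$, meaning ``unassigned'', with $B_0=\emptyset$.

For $\xi\ge0$, call the label $j$ \emph{admissible} for $u$ if $d(u)\le\xi b_i$ for every $i\in[k]$ such that this label would put $u$ into $A_i\triangle B_i$. Consider the following linear system in variables $y_{uj}\ge0$, supported on the admissible pairs:
\[
\sum_jy_{uj}=d(u)\quad(u\in V),\qquad\sum_{u\in B_j}y_{uj}\ge(1-\xi)b_j,\quad\sum_{u\notin B_j}y_{uj}\le\xi b_j\quad(j\in[k]).
\]
By \eqref{eq:inv}, the true labelling gives a solution for $\xi=\eta_0$. Admissibility changes only at the values $d(u)/b_i$. So we can compute the least feasible $\xi\le\eta_0$, and a solution, with at most $nk+1$ linear programs.

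Give every label an \emph{inner} bin and an \emph{outer} bin. View $y_{uj}$ as the weight of an edge from $u$ to the inner bin of $j$ if $u\in B_j$, and to the outer bin otherwise. Alternately raising and lowering the weights around a cycle preserves all the sums. So we may assume that the edges of positive weight form a forest, and we root each tree at a bin. A vertex $u$ is assigned to its parent if $u$ is a leaf or its parent is an inner bin. Otherwise it is assigned to one of its children. This defines the sets $A_j$.

The inner bin of $j\in[k]$ receives all its children, so it can lose only its share of its parent $u$. If it does, then $u\in B_j$ has another admissible label, so $d(u)\le\xi b_j$. The outer bin of $j$ receives only leaves, which it already held entirely, and possibly its parent $u$, for which $d(u)\le\xi b_j$. Hence $\vol(B_j\setminus A_j)$ and $\vol(A_j\setminus B_j)$ are both at most $2\xi b_j$, and
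\[
\vol(A_j\triangle S_j)\le4\eta_0b_j+8\delta s_j\le41\delta s_j .
\]
Lemma~\ref{lem:disj} with $x_j=\chi_{A_j}$ gives $\|(I-\Pi_A)\Pi\|^2\le82\delta$, so $\|P-\Pi_A\|^2=O(\delta)$.

For the running time, notice that Step~3 needs only the inner products $F'(u)\cdot F'(v)$, which can be read off from $P'$. All the linear programs depend only on $d$ and on subsets of $V$, so the bit lengths do not grow between rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $w_{\min}$ be the least positive edge weight. Both $\lambda_{k+1}-\lambda_k$ and $2/\Upsilon$ are at least $\rho(k)\ge w_{\min}/\vol(V)$. So in polynomial time we can compute a rational orthogonal projection of rank $k$ within $0.1\sqrt{2/\Upsilon}$ of $P$. By Lemma~\ref{lem:struct}, Theorem~\ref{thm:round} applies to it with $\delta=2.42/\Upsilon$, and $41\cdot2.42\le100$.
\end{proof}

\subsection{Clusters of Nearly Optimal Conductance}

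Let $\rho^*\le\rho(k)$ be the least maximum conductance of $k$ disjoint nonempty sets, which is the $k$-way expansion of~\cite{LOT14}. We approximate it by adding a minimum-cut step in the style of~\cite{AL08}, with the usual uncrossing argument~\cite{ST04}.

\begin{theorem}\label{thm:cond}
If $0<\epsilon\triangleq\rho^*/\lambda_{k+1}\le10^{-7}$, then one can find in polynomial time $k$ disjoint nonempty sets, each of conductance at most $(1+O(\epsilon))\rho^*$.
\end{theorem}
\begin{proof}
Let $\{S_j\}$ attain $\rho^*$. As above, Theorem~\ref{thm:round} gives disjoint sets with $\vol(A_j\triangle S_j)\le100\epsilon s_j$. For $\mu>0$, one minimum cut computation finds the inclusion-minimal minimiser $C_j$ of
\[
\Psi_j(C)=w(C,V\setminus C)+\mu\,\vol(C\triangle A_j).
\]
The cut function is posimodular, and no vertex lies in both $A_i$ and $A_j$ for $i\ne j$. So
\[
\Psi_i(C_i\setminus C_j)+\Psi_j(C_j\setminus C_i)\le\Psi_i(C_i)+\Psi_j(C_j),
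\]
and minimality shows that the $C_j$ are disjoint. We try all powers of two $\mu$ between $w_{\min}/\vol(V)$ and $8$, and keep the best family of nonempty sets.

One of these values lies in $[4\rho^*,8\rho^*]$. For it, $\Psi_j(C_j)\le\Psi_j(S_j)$ gives
\[
w(C_j,V\setminus C_j)\le(1+800\epsilon)\rho^*s_j,\qquad\vol(C_j\triangle S_j)\le(1/4+200\epsilon)s_j .
\]
So $\theta=\vol(C_j\cap S_j)/s_j$ is at least $2/3$. By Lemma~\ref{lem:struct},
\[
\theta(1-\theta)s_j\le\|(I-\Pi)\chi_{C_j}\|^2\le\frac{2w(C_j,V\setminus C_j)}{\lambda_{k+1}}+4\epsilon\,\vol(C_j)=O(\epsilon)s_j .
\]
Hence $\vol(C_j)\ge(1-O(\epsilon))s_j$, and the bound on $\Phi(C_j)$ follows.
\end{proof}

\section{Future Work}

The rounding of Section~\ref{sec:beyond} solves linear programs in every round, and we do not know whether its guarantee can be achieved in nearly-linear time. The sets of Theorem~\ref{thm:cond} need not cover the graph, and we leave open how well $\rho(k)$ can be approximated by a full partition under a constant gap. Finally, the first instance of Theorem~\ref{thm:lower} relies on very uneven degrees and volumes. It would be useful to know how the threshold depends on the ratio between the largest and the smallest cluster.

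\begin{thebibliography}{GKLMS21}

\bibitem[AL08]{AL08}
R.~Andersen and K.~Lang. An algorithm for improving graph partitions. In \emph{SODA}, 2008.

\bibitem[AS12]{AS12}
P.~Awasthi and O.~Sheffet. Improved spectral-norm bounds for clustering. In \emph{APPROX--RANDOM}, 2012.

\bibitem[BL76]{BL76}
J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem[GKLMS21]{GKLMS21}
G.~Gluch, M.~Kapralov, S.~Lattanzi, A.~Mousavifar, and C.~Sohler. Spectral clustering oracles in sublinear time. In \emph{SODA}, 2021.

\bibitem[KM16]{KM16}
P.~Kolev and K.~Mehlhorn. A note on spectral clustering. In \emph{ESA}, 2016.

\bibitem[KMN+04]{Kan04}
T.~Kanungo, D.~Mount, N.~Netanyahu, C.~Piatko, R.~Silverman, and A.~Wu. A local search approximation algorithm for $k$-means clustering. \emph{Computational Geometry}, 28, 2004.

\bibitem[LLQ+26]{Li26}
W.~Li, X.~Li, M.~Qin, C.~Zhang, W.~Zhang, Y.~Zhong, and J.~Hou. Revisiting degree-corrected spectral clustering: a condition-free spectral analysis and extension. arXiv:2607.21435, 2026.

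\bibitem[LOT14]{LOT14}
J.~R. Lee, S.~Oveis Gharan, and L.~Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{Journal of the ACM}, 61(6), 2014.

\bibitem[LST90]{LST90}
J.~K. Lenstra, D.~Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46, 1990.

\bibitem[Mac23]{Mac23}
P.~Macgregor. \emph{On Learning the Structure of Clusters in Graphs}. PhD thesis, University of Edinburgh. arXiv:2212.14345.

\bibitem[Miz21]{Miz21}
T.~Mizutani. Improved analysis of spectral algorithm for clustering. \emph{Optimization Letters}, 15, 2021.

\bibitem[MS22]{MS22}
P.~Macgregor and H.~Sun. A tighter analysis of spectral clustering, and beyond. In \emph{ICML}, 2022. arXiv:2208.01724.

\bibitem[NJW01]{NJW01}
A.~Ng, M.~Jordan, and Y.~Weiss. On spectral clustering: analysis and an algorithm. In \emph{NIPS}, 2001.

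\bibitem[PSZ17]{PSZ17}
R.~Peng, H.~Sun, and L.~Zanetti. Partitioning well-clustered graphs: spectral clustering works! \emph{SIAM Journal on Computing}, 46(2), 2017.

\bibitem[Sin16]{Sin16}
A.~K. Sinop. How to round subspaces: a new spectral clustering algorithm. In \emph{SODA}, 2016. arXiv:1503.00827.

\bibitem[SS90]{SS90}
G.~W. Stewart and J.-G. Sun. \emph{Matrix Perturbation Theory}. Academic Press, 1990.

\bibitem[ST04]{ST04}
Z.~Svitkina and \'E.~Tardos. Min-max multiway cut. In \emph{APPROX--RANDOM}, 2004.

\bibitem[SZZ26]{SZZ26}
H.~Sun, Y.~Zhang, and Y.~Zhou. Faster cluster decomposition with stronger bi-criteria guarantee. arXiv:2611.06008, 2026.

\bibitem[TZ25]{TZ25}
G.~Tyler and L.~Zanetti. An improved and generalised analysis for spectral clustering. arXiv:2511.23261, 2025.

\end{thebibliography}
\end{document}
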